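\documentclass[12pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,body={16cm,23.7cm}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\textbf{Solidarity in the exchange of riparian water rights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once water rights have been assigned, can they be exchanged efficiently and voluntarily in such a way that nobody profits from a drought? We give an exact answer for quasi-linear economies with any number of agents and goods. It is possible for all assignments of rights if and only if the goods are substitutes and the coalitions that can veto the exchange form a hierarchy. The sources of a river network are substitutes. We also show that the guarantee given by the \textit{Shapley rule}, or by equal division in a general economy with substitutes, is compatible with efficiency, resource monotonicity, population monotonicity and the aspiration upper bounds, all at once. For a linear river, we characterize all the rights rules that admit such a second stage. The Nile River serves as an illustration.
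\end{abstract}

\section{Introduction}

River flows vary from year to year, and agreements among riparian countries are under most strain when flows are low \citep{ADM}. An agreement is hard to defend if a drought makes some of its parties richer while the others bear more than the whole loss. This paper determines when that can be avoided.

\citet{MM24} argue that a river should be shared in two stages. Rights to water are assigned first, without regard to preferences, and agents then exchange them voluntarily. They characterize several rules for the first stage, and \citet{MM26} characterize others. Neither paper studies the second stage. Yet the appeal of the approach depends on whether the fairness of the rights survives the exchange. Under each of their rules, nobody's right grows when an inflow falls. A competitive market destroys this property, because a drought raises prices and can benefit the sellers. We ask whether some other form of voluntary exchange preserves it.

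The theory of fair allocation suggests a negative answer. \citet{MT} proved that, in classical economies, no efficient rule both guarantees everyone the utility of equal division and lets everyone benefit from additional resources. With money and substitutable goods, \citet{Moulin} recovered monotonicity, but for a weaker guarantee: each of $n$ agents is assured $1/n$ of her value for all the resources, rather than her value for $1/n$ of them. The former can be $n$ times smaller, so an agent who actually owns her share may reject his solution. The solution of \citet{AS} for rivers is built on the rights given by Absolute Territorial Sovereignty, and it too may be rejected when rights are assigned more evenly.

We show that the guarantee need not be weakened. Our main result concerns exchange economies with money and arbitrary rights. Besides \emph{efficiency}, it involves two axioms. \emph{Participation} says that each agent, and each coalition in a given family, obtains at least what it could obtain from its own rights. \emph{Solidarity} says that nobody loses when anybody's rights grow. On any domain that contains the capped linear preferences, the three axioms are compatible if and only if all preferences have the substitutes property and any two coalitions in the family are nested or disjoint. The fairness axiom of \citet{AS}, the \emph{aspiration upper bounds}, can then be met as well. Water from different sources has the substitutes property in every river network, even with tributaries, deltas and conveyance losses.

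Our second result concerns the Shapley rule of \citet{MM24}, extended to networks and to countries of unequal population. For these rights we obtain \emph{population monotonicity} in addition. When all agents have access to all goods, this is the compatibility theorem of \citet{Moulin} with the full equal-division guarantee. Our third result returns to the linear river. There, a rights rule admits an efficient and voluntary second stage in which nobody gains from a drought if and only if the rule itself is monotonic.

The proofs of the first two results rest on one construction. We cut each good into layers indexed by price. The substitutes property turns an agent's benefit function into a polymatroid on the layers, so that dividing welfare becomes a rationing problem without money. That problem has a monotonic solution.

Section 2 sets out the model and Section 3 states the main results. Section 4 treats arbitrary rules on a linear river, and Section 5 considers the Nile. Section 6 discusses related work. The proofs are in the Appendix.

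\section{The model}

There is a set of \textbf{agents} $N=\{1,\dots,n\}$, with $n\ge2$, and a set of \textbf{sources} $M=\{1,\dots,m\}$. A bundle $x\in\R^m_+$ lists an amount of water from each source. Vectors are compared coordinatewise, $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum, $\one$ is the vector of ones, and $\one_j$ is the $j$th unit vector.

Preferences are quasi-linear in money. A \textbf{benefit function} is a continuous, concave and nondecreasing function $u:\R^m_+\to\R_+$ such that $u(0)=0$ and, for some $K>0$, $u(x)=u(x\wedge K\one)$ for all $x$.\footnote{The satiation level $K$ depends on $u$ and may exceed any conceivable flow.} Its \textbf{surplus} at prices $p\in\R^m_+$ is
$$V(p)=\max_{x\ge0}\{u(x)-p\cdot x\}.$$
The maximum is attained in $[0,K]^m$. Thus $V$ is continuous and nonincreasing, and $V(t\one)\to0$ as $t\to\infty$. We say that $u$ has the \textbf{substitutes property} if $V$ is submodular:
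$$V(p\wedge q)+V(p\vee q)\le V(p)+V(q)\qquad\text{for all }p,q\in\R^m_+.$$
This is the usual way of stating that a higher price for one good does not lower the demand for another \citep{AM,MS}. The \textbf{capped linear} functions $u(x)=q\cdot(x\wedge K\one)$, with $q\in\R^m_+$ and $K>0$, have this property.

\begin{example}[River networks]\label{ex:river}
Let $\gamma_{ij}\in[0,1]$ be the amount that arrives when one unit is sent from source $j$ to agent $i$, and let $u_i(x)=b_i\big(\sum_j\gamma_{ij}x_j\big)$, where $b_i$ is a benefit function of one variable. If some $\gamma_{ij}$ is positive, then $V_i(p)$ is a nonincreasing function of $\lambda(p)=\min\{p_j/\gamma_{ij}:\gamma_{ij}>0\}$. As $\lambda(p\wedge q)=\min\{\lambda(p),\lambda(q)\}$ and $\lambda(p\vee q)\ge\max\{\lambda(p),\lambda(q)\}$, the substitutes property holds. The \textbf{linear river} is the case in which $M=N$, $\gamma_{ij}=1$ for $j\le i$, and $\gamma_{ij}=0$ otherwise.
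\end{example}

The first stage delivers a \textbf{profile of rights} $r=(r_1,\dots,r_n)$, with $r_i\in\R^m_+$. For a coalition $S\subseteq N$, let $r_S=\sum_{i\in S}r_i$. The \textbf{profile of inflows} is $e=r_N$. The most that $S$ can obtain from a bundle $y$ is
$$w_S(y)=\max\Big\{\sum_{i\in S}u_i(x_i):x_i\ge0,\ \sum_{i\in S}x_i\le y\Big\}.$$

Let $\mathcal U$ be a set of benefit functions. A \textbf{solution} on $\mathcal U$ assigns to each $u\in\mathcal U^n$ and each profile of rights $r$ a vector $Z(u,r)\in\R^n$ of final welfare levels, monetary transfers included. The following axioms apply to all $u$ and $r$.

The first one says that water is put to its best use and that transfers balance.

\medskip\noindent\textbf{Efficiency}. $\sum_{i\in N}Z_i(u,r)=w_N(e)$.\medskip

The second one makes the exchange voluntary. Let $\mathcal C$ be a family of nonempty coalitions that includes all singletons. Its members can veto the exchange.

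\medskip\noindent\textbf{$\mathcal C$-participation}. For each $S\in\mathcal C$, $\sum_{i\in S}Z_i(u,r)\ge w_S(r_S)$.\medskip

With singletons alone, this is individual rationality. We call $\mathcal C$ a \textbf{hierarchy} if any two of its members are nested or disjoint, as with districts grouped into provinces and provinces into countries.

The third axiom says that nobody is hurt when there is more water, whoever owns it. Equivalently, nobody gains when water is lost or destroyed.

\medskip\noindent\textbf{Solidarity}. If $r_i\le r_i'$ for each $i\in N$, then $Z(u,r)\le Z(u,r')$.\medskip

The last axiom is the stand-alone test of \citet{Moulin}, which \citet{AS} brought to rivers. No group should do better than it would with the whole river to itself.

\medskip\noindent\textbf{Aspiration upper bounds}. For each $S\subseteq N$, $\sum_{i\in S}Z_i(u,r)\le w_S(e)$.\medskip

The familiar solutions violate these axioms in very simple cases.

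\begin{example}\label{ex:fail}
One source reaches two agents, with agent 1 upstream. Each owns half of the inflow $e$. Let $u_1(x)=\min\{x,4\}$ and $u_2(x)=\min\{x,1\}$.
\begin{center}
\upshape
\begin{tabular}{lcc}
\toprule
Solution & $e=6$ & $e=4$\\
\midrule
Competitive market & $(4,1)$ & $(2,2)$\\
Downstream incremental distribution \citep{AS} & $(4,1)$ & $(4,0)$\\
Shapley value of the game $S\mapsto w_S(e)$ \citep{Moulin} & $(4,1)$ & $(3.5,0.5)$\\
\bottomrule
\end{tabular}
\end{center}
In the market, agent 2 gains from the drought. She rejects the other two solutions at $e=4$, since her own right is worth 1 to her.
\end{example}

\section{The main results}

Our first result describes exactly when the axioms can be met.

\begin{theorem}\label{main}
Let $\mathcal U$ contain all capped linear functions. There is a solution on $\mathcal U$ satisfying efficiency, $\mathcal C$-participation and solidarity if and only if every function in $\mathcal U$ has the substitutes property and $\mathcal C$ is a hierarchy. In that case, there is one that also satisfies the aspiration upper bounds.
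\end{theorem}

Each rule characterized by \citet{MM24,MM26} gives every agent a fixed share of every inflow that reaches her. The resulting profile of rights is nondecreasing in $e$. By Theorem \ref{main} and Example \ref{ex:river}, each of these rules can be followed by an efficient and voluntary exchange in which no agent ever gains from a fall in inflows. The same holds, on any network, for any assignment of rights to sources that is nondecreasing in the inflows.

The solution of \citet{AS} appears as a special case. On a linear river, let each agent own her inflow, and let $\mathcal C$ consist of the singletons and the sets $\{1,\dots,k\}$. The lower and upper bounds for $\{1,\dots,k\}$ then coincide, which yields the downstream incremental distribution.

We now turn to the rights that express the principle of Territorial Integration of all Basin States, and we let the set of agents vary. Each potential agent $i$ is described by a population $\pi_i>0$, the set $M_i\subseteq M$ of sources that reach her, and a benefit function $u_i$ that depends only on those sources. For a finite set $N$ of agents, let $N_j=\{k\in N:j\in M_k\}$.

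\medskip\noindent\textbf{Shapley rights}. For each $i\in N$, $r^{Sh}_{ij}(N,e)=0$ if $j\notin M_i$, and
$$r^{Sh}_{ij}(N,e)=\frac{\pi_i}{\sum_{k\in N_j}\pi_k}\,e_j\qquad\text{if }j\in M_i.$$

On a linear river with equal populations, these rights add up to $\sum_{j\le i}e_j/(n-j+1)$, which is the Shapley rule of \citet{MM24}.

\begin{theorem}\label{shapley}
For agents whose benefit functions have the substitutes property, there is a mapping $(N,e)\mapsto Z(N,e)\in\R^N$, independent of the agents' names, that satisfies efficiency, the aspiration upper bounds, and the following properties.
\begin{itemize}
\item[(a)] \emph{Shapley guarantee:} $Z_i(N,e)\ge u_i\big(r^{Sh}_i(N,e)\big)$ for each $i\in N$.
\item[(b)] \emph{Resource monotonicity:} if $e\le e'$, then $Z(N,e)\le Z(N,e')$.
\item[(c)] \emph{Population monotonicity:} if $i\in N\subseteq N'$, then $Z_i(N',e)\le Z_i(N,e)$.
\end{itemize}
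\end{theorem}

If populations are equal and every source reaches every agent, (a) reads $Z_i\ge u_i(e/n)$. Hence the impossibility of \citet{MT} disappears in quasi-linear economies with substitutes, and the bound $u_i(e)/n$ of \citet{Moulin} can be raised to $u_i(e/n)$ while keeping his other axioms.

The idea behind both theorems is easiest to see with one source. Let $d_i(t)$ be the demand of agent $i$ at price $t$. Then
$$u_i(x)=\int_0^\infty\min\{x,d_i(t)\}\,dt,\qquad w_N(e)=\int_0^\infty\min\Big\{e,\sum_id_i(t)\Big\}\,dt.$$
We can therefore ration $e$ among the claims $d_i(t)$ at each $t$, and give each agent the integral of her awards as welfare.

With several goods there is no single price to integrate over. Instead, we issue \emph{tokens} for each good and each price level on a grid. For every price vector $p$, agent $i$ may hold at most $V_i(p)$ tokens with levels at or above $p$. Under the substitutes property these limits define a polymatroid. Moreover, as the grid is refined, the most that a coalition $S$ can hold out of the tokens for a bundle $y$ tends to $w_S(y)$. Welfare can thus be counted in tokens. In Theorem \ref{main} we hand out as many tokens as possible. Subject to that, we leave as many as possible inside the coalitions that own them, starting with the largest coalitions, and we break the remaining ties by least squares. In Theorem \ref{shapley} we omit the middle step.

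\section{Further results}

So far a right has named its source. In the model of \citet{MM24}, a right is just a quantity. The river is linear, and a \textbf{rule} is a mapping $R:\R^n_+\to\R^n_+$ such that, with $E_k=e_1+\dots+e_k$,
$$\sum_{i\le k}R_i(e)\le E_k\quad\text{for each }k,\qquad\sum_{i\in N}R_i(e)=E_n.$$
The rule is \textbf{monotonic} if $e\le e'$ implies $R(e)\le R(e')$. Some monotonic rules fall outside Theorem \ref{main}. For instance, the most egalitarian rule for two agents sets $R_1(e)=\min\{e_1,E_2/2\}$, so a rise in $e_2$ may reduce agent 2's right to the first source.

Say that $R$ \textbf{admits a solidary second stage} if, for each profile $(b_1,\dots,b_n)$ of benefit functions, there is a nondecreasing mapping $z:\R^n_+\to\R^n$ such that $\sum_iz_i(e)=w_N(e)$ and $z_i(e)\ge b_i(R_i(e))$ for all $e$ and $i$.

\begin{theorem}\label{line}
A rule admits a solidary second stage if and only if it is monotonic. In that case, the second stage can be chosen to satisfy the aspiration upper bounds.
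\end{theorem}

No linearity, invariance or symmetry is assumed. Whoever assigns the rights can therefore tell whether solidarity can be preserved without knowing anything about preferences.

\section{A case study: the Nile River}

\citet{MM24} report inflows of $16.8$, $16.2$, $17.6$, $65.3$ and $0$ km$^3$/year for Tanzania, Uganda, South Sudan, Sudan and Egypt. They also report each country's withdrawals. Purely for illustration, we treat the withdrawals as needs $d_i$ and set $b_i(x)=\min\{x,d_i\}$. Rights follow the Shapley rule with equal weights. We compare a normal year with a drought in which all inflows fall by 10\%.

\begin{table}[h]
\centering
\begin{tabular}{lrrr}
\toprule
& & \multicolumn{2}{c}{Drought}\\
\cmidrule(lr){3-4}
Country & Normal year ($=d_i$) & Market & Theorem \ref{shapley}\\
\midrule
Tanzania & 5.18 & 3.02 & 3.02 to 5.18\\
Uganda & 0.64 & 6.67 & 0.64\\
South Sudan & 0.66 & 11.95 & 0.66\\
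Sudan & 26.93 & 41.33 & 26.93\\
Egypt & 77.70 & 41.33 & 70.90 to 73.06\\
\midrule
Total & 111.11 & 104.31 & 104.31\\
\bottomrule
\end{tabular}
\caption{Welfare after exchange from the Shapley rights (rounded).}\label{nile}
\end{table}

In the normal year all needs are met with water to spare, so market prices are zero. In the drought the price is one, and a country's welfare in the market equals its right. Three countries then gain from the drought (Table \ref{nile}). Egypt loses $36.37$, more than five times the loss of the whole basin, which is $6.80$.

The last column gives the values allowed by the axioms. Even in the drought, the rights of Uganda, South Sudan and Sudan cover their needs, so their lower and upper bounds coincide. Efficiency leaves $76.08$ for Tanzania and Egypt, and Tanzania's bounds give the two ranges. No country gains and none loses more than $6.80$. With the same first stage, the choice of second stage thus changes Egypt's welfare by more than a quarter of the basin's total.

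\section{Discussion}

Our results connect the approach to rivers based on rights with the approach based on welfare. In the latter, \citet{AS}, \citet{AE} and \citet{BLM} derive particular welfare distributions from particular doctrines. We take any assignment of rights as given and show that it is compatible with efficiency, solidarity and the aspiration upper bounds.

Outside rivers, the closest work is \citet{Moulin}; see \citet{Thomson} for a survey of solidarity axioms. \citet{BF} show that the aspiration upper bounds are compatible with individual rationality from a reference point when $S\mapsto w_S(e)$ is submodular. That result concerns one economy at a time, whereas solidarity links different economies. \citet{SS} obtain resource and population monotonicity, together with the equal-division guarantee, for additive utilities without money. That a competitive trader can gain by destroying part of her endowment goes back to \citet{AP}.

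The necessity of substitutes in Theorem \ref{main} parallels the theorem of \citet{GS} on the existence of competitive equilibrium with indivisible goods. Here preferences are concave, and the property at stake is solidarity rather than existence. Our tokens are related to the unfolding of weighted matching problems into unweighted ones by \citet{KLST}, which \citet{DG} extend to matroid intersection. They are also related to the representation of submodular functions on products of chains in \citet{Bach}. The least-squares selection from a polymatroid is due to \citet{Fujishige}.

The results have some limits. We assume that preferences are known in the second stage, and we make no claim about incentives to report them. We do not claim that our solutions are unique. On each price grid they solve finitely many linear and quadratic programs, but we remove the grid with a generalized limit. Finally, our proof that substitutes are necessary lets rights vary freely. For one fixed rule, such as equal division, we have not determined the largest domain.

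\section*{Appendix. Proof of the results}

\subsection*{Preliminaries}

Let $G$ be a finite set. For $x\in\R^G$, write $x(B)=\sum_{g\in B}x(g)$, $|x|=x(G)$ and $x^+=x\vee0$, and let $\|x\|$ be the Euclidean norm. A \emph{polymatroid function} is a nondecreasing submodular function $f:2^G\to\R_+$ with $f(\emptyset)=0$. Define
$$P(f)=\{x\in\R^G_+:x(B)\le f(B)\text{ for all }B\subseteq G\},$$
and, for $c\in\R^G_+$, let $\rk_f(c)=\max\{|x|:x\in P(f),\,x\le c\}$. We use three theorems of \citet{Edmonds}; see also \citet[Chapter 44]{Schrijver}.
\begin{itemize}
\item[(E1)] For each $h\in\R^G$, $\ \sigma_f(h):=\max_{x\in P(f)}h\cdot x=\int_0^\infty f(\{g:h(g)>\tau\})\,d\tau$.
\item[(E2)] Every maximal element $x$ of $\{x\in P(f):x\le c\}$ has $|x|=\rk_f(c)$, and $\rk_f(c)=\min_{B\subseteq G}\{f(B)+c(G\setminus B)\}$.
\item[(E3)] For polymatroid functions $f$ and $f'$, $P(f+f')=P(f)+P(f')$.
\end{itemize}

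Let $V_S=\sum_{i\in S}V_i$. The function $w_S$ is nonnegative, concave and upper semicontinuous. Also, $\sup_{y\ge0}\{w_S(y)-p\cdot y\}$ equals $V_S(p)$ if $p\ge0$, and $+\infty$ otherwise. By Fenchel duality,
\begin{equation}\label{dual}
w_S(y)=\inf_{p\ge0}\{V_S(p)+p\cdot y\}.
\end{equation}

\medskip\noindent\textbf{Tokens}. Fix an integer $\nu\ge1$ and the grid $\Gamma=\{0,1/\nu,2/\nu,\dots,\nu\}$. Given a finite nonempty set $O$ of labels, let $G=O\times M\times(\Gamma\setminus\{\nu\})$. For $B\subseteq G$, let $p_j(B)$ be the least $t$ such that $(k,j,t)\in B$ for some $k$, with $p_j(B)=\nu$ if there is none. Define
$$f_i(B)=V_i(p(B))-V_i(\nu\one),\qquad f_S=\sum_{i\in S}f_i,$$
$$w^\nu_S(y)=\min_{p\in\Gamma^m}\{V_S(p)+p\cdot y\}-V_S(\nu\one).$$
The \emph{supply} generated by bundles $(y_k)_{k\in O}$ is the vector $s\in\R^G_+$ with $s(k,j,t)=y_{kj}/\nu$.

\begin{lemma}\label{tokens}
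Suppose that each $u_i$ has the substitutes property. Then each $f_i$ is a polymatroid function. If $s$ is generated by bundles whose sum is $y$, then $\rk_{f_S}(s)=w^\nu_S(y)$. Moreover, $w_S^\nu(y)\to w_S(y)$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
Clearly $f_i$ is nondecreasing and $f_i(\emptyset)=0$. We have $p(B\cup B')=p(B)\wedge p(B')$ and $p(B\cap B')\ge p(B)\vee p(B')$. As $V_i$ is nonincreasing and submodular, $f_i$ is submodular.

For $p\in\Gamma^m$, let $B_p=\{(k,j,t)\in G:t\ge p_j\}$. Then $p(B_p)=p$. Exactly $\nu p_j$ levels lie below $p_j$, so $s(G\setminus B_p)=p\cdot y$. Every $B$ is contained in $B_{p(B)}$, and $f_S$ takes the same value on both sets. The minimum in (E2) can thus be taken over the sets $B_p$, which gives $w^\nu_S(y)$.

The limit follows from (\ref{dual}), because $V_S$ is continuous, every $p\ge0$ is a limit of grid points, and $V_S(\nu\one)\to0$.
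\end{proof}

The next three lemmas hold for arbitrary polymatroid functions.

\begin{lemma}\label{proj}
Let $\Pi$ be the Euclidean projection of $\R^G$ onto $P(f)$.
\begin{itemize}
\item[(a)] $\Pi(c)\le c^+$ and $|\Pi(c)|=\rk_f(c^+)$.
\item[(b)] The mapping $c\mapsto c-\Pi(c)$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x=\Pi(c)$. If $x\not\le c^+$, then $x\wedge c^+\in P(f)$ is closer to $c$. Hence $x\le c^+$. Any $x'\ne x$ with $x\le x'\le c^+$ is closer to $c$, so it is not in $P(f)$. Now apply (E2).

(b) Let $c\le c'$, $x=\Pi(c)$, $x'=\Pi(c')$, $h=c-x$ and $h'=c'-x'$. The optimality condition for a projection gives $h\cdot x=\sigma_f(h)$ and $h'\cdot x'=\sigma_f(h')$. By (E1), $\sigma_f$ is submodular. Let $\eta=(h-h')^+$, so that $h\wedge h'=h-\eta$ and $h\vee h'=h'+\eta$. Then
$$h\cdot x+h'\cdot x'\ge\sigma_f(h-\eta)+\sigma_f(h'+\eta)\ge(h-\eta)\cdot x+(h'+\eta)\cdot x'.$$
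Thus $\eta\cdot(x'-x)\le0$. But $x'-x\ge h-h'$, so $\eta\cdot(x'-x)\ge\|\eta\|^2$. Hence $\eta=0$.
\end{proof}

Given polymatroid functions $(f_i)_{i\in N}$, weights $\pi_i>0$ and $s\in\R^G_+$, write $x_S=\sum_{i\in S}x_i$ and
$$X(s)=\{(x_i)_{i\in N}:x_i\in P(f_i)\text{ for all }i,\ x_N\le s\},\qquad Q(x)=\sum_{i\in N}\frac{\|x_i\|^2}{2\pi_i}.$$

\begin{lemma}\label{statics}
Fix vectors $a_i\in\R^G$, and let $x$ be the unique maximizer of $\sum_ia_i\cdot x_i-Q(x)$ on $X(s)$. Let $\Pi_i$ be the projection onto $P(f_i)$.
\begin{itemize}
\item[(a)] There is $\mu\in\R^G_+$ such that $\mu\cdot(s-x_N)=0$ and $x_i=\Pi_i(\pi_i(a_i-\mu))$ for each $i$.
\item[(b)] The total $|x_i|$ does not fall when $s$ increases or when other agents are removed.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_i(\mu)=\Pi_i(\pi_i(a_i-\mu))$. This vector maximizes $(a_i-\mu)\cdot\xi-\|\xi\|^2/(2\pi_i)$ over $\xi\in P(f_i)$. Choose $\Lambda\ge\sum_i\pi_i$, and $A\ge0$ with $a_i\le A\one$ for all $i$. Define
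$$\Psi(\mu)=\Big(\mu+\frac1\Lambda\Big(\sum_iD_i(\mu)-s\Big)\Big)^+.$$
With $c=\pi_i(a_i-\mu)$, we have $\pi_i\mu+D_i(\mu)=\pi_ia_i-(c-\Pi_i(c))$. This is nondecreasing in $\mu$ by Lemma \ref{proj}(b). Hence $\Psi$ is nondecreasing. By Lemma \ref{proj}(a), $D_i(A\one)=0$, so $\Psi$ maps $[0,A]^G$ into itself. By Tarski's theorem, $\Psi$ has a least fixed point $\mu$ in this box, and $\mu\le\mu'$ for every $\mu'$ in the box with $\Psi(\mu')\le\mu'$.

The fixed point satisfies $\sum_iD_i(\mu)\le s$, with equality in each coordinate where $\mu$ is positive. So $\mu$ is a Lagrange multiplier for the constraint $x_N\le s$, and $x_i=D_i(\mu)$. This proves (a).

Now raise $s$ or remove agents, keeping $\Lambda$ and $A$. The new mapping is nondecreasing and lies below $\Psi$. Its least fixed point is therefore at most $\mu$. By Lemma \ref{proj}(a), $|D_i(\cdot)|$ is nonincreasing. This proves (b).
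\end{proof}

\begin{lemma}\label{lex}
Let $\Phi_1,\dots,\Phi_H$ be linear functions on $X(s)$. Let $F$ be the set of lexicographic maximizers of $(\Phi_H,\dots,\Phi_1)$, and let $x^*$ be the unique minimizer of $Q$ on $F$. Let $x^\theta$ maximize $\sum_{h=1}^H\theta^h\Phi_h-Q$ on $X(s)$. Then $x^\theta\to x^*$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
The set $F$ is a face of the polytope $X(s)$. Let $\Delta_\theta(x)=\sum_h\theta^h(\Phi_h(x^*)-\Phi_h(x))$. This affine function of $x$ vanishes on $F$, and tends to $+\infty$ with $\theta$ at each vertex outside $F$. For large $\theta$, therefore,
$$0\le\Delta_\theta(x^\theta)\le Q(x^*)-Q(x^\theta)\le Q(x^*),$$
where the middle inequality follows from the optimality of $x^\theta$. Write $x^\theta$ as a convex combination of vertices. The weight on vertices outside $F$ must tend to zero. Every cluster point $x$ of $x^\theta$ thus lies in $F$ and satisfies $Q(x)\le Q(x^*)$. Hence $x=x^*$.
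\end{proof}

To remove the grid, we fix once and for all a Banach limit $\operatorname{LIM}$. This is a linear, order-preserving functional on bounded real sequences that agrees with the ordinary limit on convergent ones.

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Sufficiency.} We may add $N$ to $\mathcal C$, which remains a hierarchy. Fix $u$, $r$ and $\nu$. Take $O=N$, let $s$ be the supply generated by $(r_k)_{k\in N}$, and set $\pi_i=1$. Let $G_S$ be the set of tokens whose label is in $S$. For $h=1,\dots,n$, define
$$\Phi_h(x)=\sum_{S\in\mathcal C:\,|S|=h}x_S(G_S).$$
Let $x^*$ be as in Lemma \ref{lex}, and put $Z^\nu_i(u,r)=|x_i^*|$. We establish three properties.

First, for each $S\subseteq N$ we have $x^*_S\in P(f_S)$ and $x_S^*\le s$. By Lemma \ref{tokens},
\begin{equation}\label{upper}
\sum_{i\in S}Z_i^\nu\le w^\nu_S(e).
\end{equation}

Second, neither the functions $f_i$ nor the coefficients of $\sum_h\theta^h\Phi_h$ depend on $r$, while $s$ is nondecreasing in $r$. By Lemma \ref{statics}(b), $|x_i^\theta|$ is nondecreasing in $r$ for each $\theta$. By Lemma \ref{lex}, so is $Z_i^\nu$.

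Third, we claim that
\begin{equation}\label{lower}
\sum_{i\in S}Z_i^\nu\ge w_S^\nu(r_S)\qquad\text{for each }S\in\mathcal C.
\end{equation}
Let $s^S$ agree with $s$ on $G_S$ and vanish elsewhere. By Lemma \ref{tokens}, $w^\nu_S(r_S)=\rk_{f_S}(s^S)$. If (\ref{lower}) fails, then $|x_S^*|<\rk_{f_S}(x^*_S\vee s^S)$. By (E2), $x^*_S$ is not maximal among the elements of $P(f_S)$ below $x^*_S\vee s^S$. So there are $g\in G_S$ and $\delta>0$ with
$$x_S^*+\delta\one_g\in P(f_S),\qquad x_S^*(g)+\delta\le s(g).$$
By (E3), $x_S^*+\delta\one_g$ is a sum of vectors $x_i\in P(f_i)$, $i\in S$. Give these to the members of $S$. Then reduce the other agents' holdings of $g$, by at most $\delta$ in total, so that the supply of $g$ is not exceeded. This is possible by the second inequality above, and it yields a point $x\in X(s)$.

We have $x_S(G_S)=x^*_S(G_S)+\delta$. Consider any other $T\in\mathcal C$ with $|T|\ge|S|$. As $\mathcal C$ is a hierarchy, $T$ contains $S$ or is disjoint from it. In the first case $x_T\ge x_T^*$. In the second case $g\notin G_T$, so $x_T(G_T)=x_T^*(G_T)$. Hence $\Phi_{|S|}$ rises and no $\Phi_h$ with $h>|S|$ falls. This contradicts the choice of $x^*$ and proves (\ref{lower}).

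By (\ref{upper}), $0\le Z_i^\nu\le V_i(0)$. Define $Z_i(u,r)=\operatorname{LIM}_\nu Z_i^\nu(u,r)$. The second property gives solidarity. By Lemma \ref{tokens}, (\ref{upper}) and (\ref{lower}) give the aspiration upper bounds and $\mathcal C$-participation. For $S=N$, they give efficiency.

\medskip
\emph{Necessity of substitutes.} Let $Z$ satisfy the three axioms, and suppose that some $u_1\in\mathcal U$, with satiation level $K$, has a surplus function $V$ that is not submodular. A function on a product of chains is submodular if it is submodular in each pair of coordinates \citep[Section 2.6]{Topkis}. After relabeling the sources, there are thus $p^0\ge0$ and $\delta_1,\delta_2>0$ such that
\begin{equation}\label{violation}
V(p^1)+V(p^2)<V(p^0)+V(p^3),
\end{equation}
where $p^1=p^0+\delta_1\one_1$, $p^2=p^0+\delta_2\one_2$ and $p^3=p^0+\delta_1\one_1+\delta_2\one_2$.

Choose $x,y\in[0,K]^m$ with $u_1(x)=V(p^3)+p^3\cdot x$ and $u_1(y)=V(p^0)+p^0\cdot y$. Let $\bar y$ be $y$ with its first coordinate lowered to $0$, and let $\bar x$ be $x$ with its second coordinate raised to $K$. Let $u_2(\xi)=p^2\cdot(\xi\wedge K\one)$, so that $V_2(p^2)=0$ and $V_2(p^1)=\delta_2K$. Any other agents have the zero benefit function and no rights. Let $z$ be the welfare vector when agents 1 and 2 have rights $(\bar y,x)$. As they can swap their bundles, efficiency gives
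\begin{equation}\label{swap}
\sum_iz_i\ge V(p^3)+p^3\cdot x+p^2\cdot\bar y.
\end{equation}

Raise the rights to $(y,x)$. By (\ref{dual}), total welfare is at most $V(p^2)+p^2\cdot(x+y)$. Agent 1 obtains at least $u_1(y)$, and agents $3,\dots,n$ obtain at least zero. By solidarity,
$$z_2\le V(p^2)-V(p^0)+p^2\cdot x+\delta_2y_2.$$
Raise the rights instead to $(\bar y,\bar x)$. Total welfare is at most $V(p^1)+\delta_2K+p^1\cdot(\bar y+\bar x)$, and agent 2 obtains at least $u_2(\bar x)=p^0\cdot\bar x+\delta_2K$. By solidarity, and since $\bar y_1=0$,
$$\sum_{i\ne2}z_i\le V(p^1)+p^0\cdot\bar y+\delta_1x_1.$$
Adding the last two inequalities yields
$$\sum_iz_i\le V(p^1)+V(p^2)-V(p^0)+p^3\cdot x+p^2\cdot\bar y,$$
which contradicts (\ref{violation}) and (\ref{swap}).

\medskip
\emph{Necessity of a hierarchy.} Suppose that $S,T\in\mathcal C$, $i\in S\setminus T$, $k\in T\setminus S$ and $\ell\in S\cap T$. Let $u_i(x)=u_k(x)=\min\{x_1,1\}$, and let all other benefit functions be zero. Participation makes all welfare levels nonnegative. First let $\ell$ own one unit of source 1, with no other rights. Total welfare is 1, and both $S$ and $T$ obtain at least 1. Hence $S\cap T$ obtains 1. Now give $i$ and $k$ one unit each as well. Total welfare is 2, and each of them obtains at least 1. Hence $S\cap T$ obtains 0, contradicting solidarity.
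\end{proof}

\subsection*{Proof of Theorem \ref{shapley}}

\begin{proof}
Fix $\nu$ and use a single label, so that tokens are pairs $(j,t)$. Let $s$ be the supply generated by $e$, and use the populations as weights in $Q$. Apply Lemma \ref{lex} with $H=1$ and $\Phi_1(x)=|x_N|$, and put $Z^\nu_i(N,e)=|x_i^*|$.

Inequality (\ref{upper}) holds as before. By (E3) and Lemma \ref{tokens}, the maximum of $\Phi_1$ is $\rk_{f_N}(s)=w_N^\nu(e)$, so (\ref{upper}) is an equality for $S=N$. The point $x^\theta$ solves the program of Lemma \ref{statics} with $a_i=\theta\one$. As $f_i$, $a_i$ and $\pi_i$ depend on neither $N$ nor $e$, Lemmas \ref{statics}(b) and \ref{lex} show that $Z^\nu$ satisfies (b) and (c). It is independent of names because $x^*$ is unique.

For the guarantee, take $\mu$ from Lemma \ref{statics}(a) and let $c=(\theta\one-\mu)^+$. By Lemma \ref{proj}(a), $x_i^\theta\le\pi_ic$ and $|x^\theta_i|=\rk_{f_i}(\pi_ic)$. Consider a token $g=(j,t)$ with $N_j\ne\emptyset$. If $k\notin N_j$, then $V_k$ does not depend on $p_j$, so $f_k(\{g\})=0$ and $x_k^\theta(g)=0$. Thus, if $\mu(g)>0$,
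$$s(g)=\sum_{k\in N_j}x_k^\theta(g)\le c(g)\sum_{k\in N_j}\pi_k.$$
If $\mu(g)=0$, then $c(g)=\theta$, and the same upper bound on $s(g)$ holds once $\theta$ is large. For large $\theta$, therefore, $\pi_ic$ is at least the supply generated by $r_i^{Sh}(N,e)$. By Lemma \ref{tokens}, $|x_i^\theta|\ge w^\nu_{\{i\}}(r_i^{Sh}(N,e))$. Letting $\theta\to\infty$ gives the same bound for $Z_i^\nu$.

By Lemma \ref{tokens}, $Z=\operatorname{LIM}_\nu Z^\nu$ has all the stated properties.
\end{proof}

\subsection*{Proof of Theorem \ref{line}}

\begin{proof}
Suppose that $R$ admits a solidary second stage, and let $e\le e'$. Take $b_i(x)=\min\{x,K\}$ for all $i$, with $K>\sum_ie_i'$. The lower bounds then add up to total welfare at both profiles. Hence $R(e)=z(e)\le z(e')=R(e')$.

Conversely, let $R$ be monotonic. Call $y\in\R^n_+$ \emph{feasible} if $\sum_{i\le h}y_i\le E_h$ for all $h$.

\medskip
\emph{Step 1: reduction to claims.} For $t>0$, let $d_i(t)$ be the largest maximizer of $b_i(x)-tx$ over $x\ge0$. It is nonincreasing in $t$, and
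$$b_i(x)=\int_0^\infty\min\{x,d_i(t)\}\,dt,\qquad V_i(p)=\int_{\min_{j\le i}p_j}^\infty d_i(t)\,dt.$$
For $d\in\R^n_+$, let $\rho_S(d,e)=\min_{0\le k\le n}\{E_k+\sum_{i\in S,\,i>k}d_i\}$, where $E_0=0$. Every feasible $y\le d$ satisfies $\sum_{i\in S}y_i\le\rho_S(d,e)$. We claim that
\begin{equation}\label{layers}
w_S(e)=\int_0^\infty\rho_S(d(t),e)\,dt.
\end{equation}
If $y$ lists the quantities consumed at an optimum for $S$, then $y\wedge d(t)$ is feasible for each $t$. This gives ``$\le$''. For ``$\ge$'', the infimum in (\ref{dual}) may be restricted to $p_1\ge\dots\ge p_n$, since replacing $p_i$ by $\min_{j\le i}p_j$ leaves $V_S$ unchanged. For such $p$, let $k(t)$ be the number of indices $j$ with $p_j\ge t$. Then
$$V_S(p)+p\cdot e=\int_0^\infty\Big(E_{k(t)}+\sum_{i\in S,\,i>k(t)}d_i(t)\Big)dt\ge\int_0^\infty\rho_S(d(t),e)\,dt.$$

\medskip
\emph{Step 2: rationing the claims.} If $e\le e'$, then $R(e')-R(e)$ is nonnegative and its coordinates add up to $E_n'-E_n$. For $i\le k\le n$ and $\tau\ge0$, let
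$$R^k_i(\tau,e)=\lim_{T\to\infty}R_i(e_1,\dots,e_{k-1},e_k+\tau,T,\dots,T).$$
The limit exists because the expression is nondecreasing in $T$ and at most $E_k+\tau$. It is nondecreasing and 1-Lipschitz in $\tau$. Given $d\in\R^n_+$, define
$$y_i^{k,\tau}(d,e)=\begin{cases}\min\{d_i,R_i^k(\tau,e)\}&\text{if }i<k,\\ \min\{d_k,R_k^k(\tau,e)+\tau\}&\text{if }i=k,\\ d_i&\text{if }i>k.\end{cases}$$
As $\tau\to\infty$, $y^{k,\tau}$ increases to $y^{k-1,0}$ if $k\ge2$, and to $d$ if $k=1$. Run through the phases $k=n,n-1,\dots,1$ in this order and add the endpoint $d$. We obtain a continuous nondecreasing path from $d\wedge R(e)$ to $d$, parametrized by a compact interval that does not depend on $(d,e)$. Its first point is feasible. Let $Y(d,e)$ be the point at the last feasible parameter. Then
\begin{equation}\label{claims}
Y(d,e)\ge d\wedge R(e),\qquad\sum_{i\in S}Y_i(d,e)\le\rho_S(d,e)\quad\text{for each }S\subseteq N.
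\end{equation}

The second inequality is an equality for $S=N$. This is clear if $Y=d$. Otherwise the path stops in some phase $k$. Throughout that phase the constraints with $h<k$ hold, because $R$ is a rule. So some constraint with $h\ge k$ binds, and $\sum_iY_i=E_h+\sum_{i>h}d_i\ge\rho_N(d,e)$.

Next, $Y$ is nondecreasing in $e$. Let $e\le e'$. The vector $y^{k,\tau}(d,e')-y^{k,\tau}(d,e)$ is nonnegative. Its coordinates add up to at most $E_k'-E_k$, which is at most $E_h'-E_h$ for each $h\ge k$. As the constraints with $h<k$ hold automatically, a parameter that is feasible for $e$ is feasible for $e'$. This is also true of the endpoint. The path for $e'$ thus lies above the path for $e$ and stops no earlier.

\medskip
\emph{Step 3: integration.} The path is nondecreasing in $d$, so the last feasible parameter for $d(t)$ is monotonic in $t$. The path is also jointly continuous in $d$ and the parameter. Hence $t\mapsto Y(d(t),e)$ is measurable, and it is bounded by the integrable function $d(t)$. Define
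$$z_i(e)=\int_0^\infty Y_i(d(t),e)\,dt.$$
By Step 2, $z$ is nondecreasing. Integrating (\ref{claims}) and using (\ref{layers}), we obtain $z_i(e)\ge b_i(R_i(e))$ and $\sum_{i\in S}z_i(e)\le w_S(e)$, with equality for $S=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ambec et al.(2013)]{ADM} Ambec, S., Dinar, A., McKinney, D. (2013). Water sharing agreements sustainable to reduced flows. \emph{Journal of Environmental Economics and Management} 66, 639--655.

\bibitem[Ambec and Ehlers(2008)]{AE} Ambec, S., Ehlers, L. (2008). Sharing a river among satiable agents. \emph{Games and Economic Behavior} 64, 35--50.

\bibitem[Ambec and Sprumont(2002)]{AS} Ambec, S., Sprumont, Y. (2002). Sharing a river. \emph{Journal of Economic Theory} 107, 453--462.

\bibitem[Aumann and Peleg(1974)]{AP} Aumann, R., Peleg, B. (1974). A note on Gale's example. \emph{Journal of Mathematical Economics} 1, 209--211.

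\bibitem[Ausubel and Milgrom(2002)]{AM} Ausubel, L., Milgrom, P. (2002). Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics} 1(1), Article 1.

\bibitem[Babaioff and Feige(2019)]{BF} Babaioff, M., Feige, U. (2019). A new approach to fair distribution of welfare. arXiv:1909.11346.

\bibitem[Bach(2019)]{Bach} Bach, F. (2019). Submodular functions: from discrete to continuous domains. \emph{Mathematical Programming} 175, 419--459.

\bibitem[van den Brink et al.(2012)]{BLM} van den Brink, R., van der Laan, G., Moes, N. (2012). Fair agreements for sharing international rivers with multiple springs and externalities. \emph{Journal of Environmental Economics and Management} 63, 388--403.

\bibitem[Dudeja and Grilnberger(2026)]{DG} Dudeja, A., Grilnberger, M. (2026). A weighted-to-unweighted reduction for matroid intersection. arXiv:2602.15702.

\bibitem[Edmonds(1970)]{Edmonds} Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 69--87.

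\bibitem[Fujishige(1980)]{Fujishige} Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5, 186--196.

\bibitem[Gul and Stacchetti(1999)]{GS} Gul, F., Stacchetti, E. (1999). Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory} 87, 95--124.

\bibitem[Kao et al.(2001)]{KLST} Kao, M.-Y., Lam, T.-W., Sung, W.-K., Ting, H.-F. (2001). A decomposition theorem for maximum weight bipartite matchings. \emph{SIAM Journal on Computing} 31, 18--26.

\bibitem[Mart\'{\i}nez and Moreno-Ternero(2024)]{MM24} Mart\'{\i}nez, R., Moreno-Ternero, J.D. (2024). Fair allocation of riparian water rights. arXiv:2407.14623.

\bibitem[Mart\'{\i}nez and Moreno-Ternero(2026)]{MM26} Mart\'{\i}nez, R., Moreno-Ternero, J.D. (2026). The geometric adjudication of water rights in international rivers. arXiv:2601.04150.

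\bibitem[Milgrom and Strulovici(2009)]{MS} Milgrom, P., Strulovici, B. (2009). Substitute goods, auctions, and equilibrium. \emph{Journal of Economic Theory} 144, 212--247.

\bibitem[Moulin(1992)]{Moulin} Moulin, H. (1992). An application of the Shapley value to fair division with money. \emph{Econometrica} 60, 1331--1349.

\bibitem[Moulin and Thomson(1988)]{MT} Moulin, H., Thomson, W. (1988). Can everyone benefit from growth? Two difficulties. \emph{Journal of Mathematical Economics} 17, 339--345.

\bibitem[Schrijver(2003)]{Schrijver} Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

\bibitem[Segal-Halevi and Sziklai(2019)]{SS} Segal-Halevi, E., Sziklai, B. (2019). Monotonicity and competitive equilibrium in cake-cutting. \emph{Economic Theory} 68, 363--401.

\bibitem[Thomson(2011)]{Thomson} Thomson, W. (2011). Fair allocation rules. In \emph{Handbook of Social Choice and Welfare}, Volume 2, North-Holland, 393--506.

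\bibitem[Topkis(1998)]{Topkis} Topkis, D. (1998). \emph{Supermodularity and Complementarity}. Princeton University Press.

\end{thebibliography}

\end{document}
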